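\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Uq}{U_q(\g)}
\newcommand{\Oq}{\mathcal{O}_q(G)}
\newcommand{\ot}{\otimes}
\newcommand{\vp}{\varpi}
\newcommand{\Phis}{\Phi_{s}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\ol}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title[Generation by quantum minors]{A short proof that quantum minors generate quantized coordinate rings}
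\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a complex simple group $G$ of type $G_2$, $F_4$ or $E_8$, the quantized coordinate ring $\Oq$ is generated by the generalized quantum minors of the quasi-minuscule module. This is due to Oya, Qin and Yakimov for $G_2$ and $E_8$, and to Dey, whose proof covers all three types. We give a short proof that needs no crystal or canonical bases, no $R$-matrix, and no computation in a quantum module. It rests on one injectivity statement and one spanning statement, each of which can be checked at $q=1$. The same argument proves the classical theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $G$ denotes a complex algebraic group which is simple and simply connected, and $\g$ is its Lie algebra. A key step in identifying the coordinate ring $\mathcal O(G)$, or its quantization $\Oq$, with a cluster algebra is to show that it is generated by generalized minors. This is immediate when $G$ has minuscule representations. In types $G_2$, $F_4$ and $E_8$ it has none. There one works with the quasi-minuscule module $V$, and has to eliminate the matrix coefficients that involve the zero weight space $V_0$.

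For $\mathcal O(G)$ this was done by Oya \cite{Oya} in types $G_2$ and $E_8$. Oya, Qin and Yakimov \cite{OQY} treated $\Oq$ in the same two types, the first by direct computation and the second by means of the canonical basis and the braiding. Dey \cite{Dey} extended the latter method to all three types. His proof controls a projection $V\ot V\to V$ through the tensor product crystal, and cancels its $V_0\ot V_0$ part using the braiding and a symmetry lemma from \cite{OQY}. In type $F_4$ it does not specialize to $q=1$, and the classical case was settled afterwards by a separate argument of Desmet and Dey \cite{DD}. We give a simpler proof of the quantum theorem, \cite[Theorem~5.3 and Corollary~5.4]{Dey}.

\begin{theoremA}[= Theorem \ref{thm:main}]
In types $G_2$, $F_4$ and $E_8$, the $\mathbb Q(q)$-algebra $\Oq$ is generated by those matrix coefficients of $V$ whose vector and functional both have non-zero weight. In particular, all other matrix coefficients of $V$ are polynomials in these.
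\end{theoremA}

\begin{corollaryB}[= Corollary \ref{cor:allG}]
In every type, generalized quantum minors generate $\Oq$ over $\mathbb Q(q)$.
\end{corollaryB}

The idea is to use a constituent $M$ of $V\ot V$ whose highest weight is longer than that of $V$. The extremal vectors of $M$ then avoid $V_0$ for weight reasons. We need only two further facts. First, $M$ can be chosen so that its elements are determined by their components away from $V_0$ (Proposition~\ref{prop:inj}). Second, the zero weight space of any simple module is spanned by images of tensor products of extremal vectors of $M$ (Proposition~\ref{prop:span}). Each says that a matrix has maximal rank, so it is enough to check it at $q=1$. Theorem~A follows from them in a few lines. Besides basic representation theory, the inputs are the classical limit of simple modules, the closedness of semisimple adjoint orbits, and the decomposition of $S^2\g$ in type $E_8$.

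The closest earlier arguments are the classical ones. Reaching a constituent of $V\ot V$ from tensors of vectors of non-zero weight is the method of \cite[Lemma~3.7]{Oya}. Desmet and Dey apply it to the adjoint constituent, and for $G_2$ and $F_4$ the case $q=1$ of Proposition~\ref{prop:inj} is dual to the surjectivity in \cite[Proposition~2(2)]{DD}. Both papers also use the vanishing of certain morphisms on tensor products of zero weight spaces, which need not survive quantization. Nor does generation itself pass formally from $q=1$ to generic $q$, as the element $x+(q-1)x^2$ of $\mathbb Q(q)[x]$ shows. What is new here is the use of extremal vectors, which makes such vanishing unnecessary, and the choice of $M$ in type $E_8$. Proposition~\ref{prop:span} comes from a standard argument on covariants that goes back to Kostant \cite{Kostant}; see Stokman \cite{Stokman} for a related generation result for quantum flag manifolds. No result of \cite{Dey,DD,Oya,OQY} is used in the proofs.

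\section{Preliminaries}\label{prelim}

\subsection{The quantized enveloping algebra}

Fix a maximal torus $T\subseteq G$ with Lie algebra $\h$. We write $\Phi$, $Q$, $P$ and $W$ for the root system, root lattice, weight lattice and Weyl group, and $e_\alpha\in\g$ for a root vector. Fundamental weights $\vp_j$ are numbered as in \cite{Bourbaki}. The invariant form is scaled so that short roots have square length $2$; in type $E_8$ all roots count as short.

Let $\K$ be $\mathbb Q(q)$ or $\CC(q)$. The Hopf algebra $\Uq$ over $\K$ has the usual generators $E_j,F_j,K_j^{\pm1}$, where $K_j$ is group-like and
\begin{equation}\label{eq:hopf}
\Delta(E_j)=E_j\ot1+K_j\ot E_j,\qquad \Delta(F_j)=F_j\ot K_j^{-1}+1\ot F_j .
\end{equation}
All $\Uq$-modules below are finite dimensional and of type $1$. They are direct sums of the simple modules $V(\lambda)$, with $\lambda\in P$ dominant. The weight spaces of a module $L$ are denoted by $L_\nu$. For $\nu\in W\lambda$ the space $V(\lambda)_\nu$ is a line, whose non-zero vectors are called \emph{extremal}.

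\subsection{The classical limit}\label{ss:limit}

Take $\K=\CC(q)$, and let $R\subseteq\K$ be the discrete valuation ring of functions regular at $q=1$. For $L=V(\lambda)$ with highest weight vector $v_\lambda$, put
\[
L_R:=\sum R\,F_{j_1}\cdots F_{j_k}v_\lambda,\qquad \ol L:=L_R/(q-1)L_R .
\]
We use the following standard facts \cite[Chapter~5]{Jantzen}. The lattice $L_R$ is stable under $E_j,F_j,K_j^{\pm1}$, and has an $R$-basis of weight vectors which is also a $\K$-basis of $L$. With the Chevalley generators acting as $E_j$ and $F_j$, the space $\ol L$ is the simple $\g$-module of highest weight $\lambda$, and the reduction map $u\mapsto\ol u$ preserves weights.

For a tensor product of simple modules we take the tensor product of the lattices. Since $K_j$ reduces to the identity, \eqref{eq:hopf} shows that its reduction is the corresponding tensor product of $\g$-modules. Vectors of a lattice whose reductions are linearly independent over $\CC$ are linearly independent over $\K$. We also recall that morphisms lift.

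\begin{lemma}\label{lem:lift}
If $L,L'$ are tensor products of simple modules, then every $\g$-morphism $\ol L\to\ol{L'}$ is the reduction of a $\Uq$-morphism $\phi\colon L\to L'$ with $\phi(L_R)\subseteq L'_R$.
\end{lemma}

\begin{proof}
Such $\phi$ form a free $R$-module $H$ of rank $\dim_\K\Hom_{\Uq}(L,L')$. This rank equals $\dim_\CC\Hom_\g(\ol L,\ol{L'})$, because on both sides the multiplicities of simple summands are determined by the characters. If $\ol\phi=0$, then $(q-1)^{-1}\phi\in H$. Thus $H/(q-1)H\to\Hom_\g(\ol L,\ol{L'})$ is injective, and hence bijective.
\end{proof}

\subsection{Matrix coefficients and generalized quantum minors}\label{ss:oq}

For a module $L$, a vector $u\in L$ and a functional $\xi\in L^*$, let $c^L(\xi,u)\in\Uq^*$ be the map $X\mapsto\xi(Xu)$. These matrix coefficients span the algebra $\Oq$. If $\xi\ot\xi'$ denotes the functional $u\ot u'\mapsto\xi(u)\xi'(u')$, and $\phi\colon L\to L'$ is a morphism, then
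\begin{align}
c^{L\ot L'}(\xi\ot\xi',u\ot u')&=c^L(\xi,u)\,c^{L'}(\xi',u'),\label{eq:mult}\\
c^{L'}(\xi',\phi(u))&=c^L(\xi'\circ\phi,u).\label{eq:nat}
\end{align}
Up to scalars, the \emph{generalized quantum minors} are the $c^{V(\lambda)}(\xi,u)$ with $\xi$ and $u$ extremal.

Extension of scalars from $\mathbb Q(q)$ to $\CC(q)$ commutes with forming $\Oq$ and the subalgebra generated by a given set of minors, and it keeps a proper subspace proper. So our generation statements over the two fields are equivalent, and \emph{from now on we work over $\K=\CC(q)$}.

\section{Quasi-minuscule modules}\label{qm}

\subsection{The three types}\label{ss:types}

Up to and including Theorem~\ref{thm:main}, $\g$ has type $G_2$, $F_4$ or $E_8$. Then $P=Q$, so every simple module has a non-zero vector of weight $0$. Also $-1\in W$, so every module is self-dual.

Let $\Phis$ be the set of short roots, $\vp$ the dominant one, and $V:=V(\vp)$. The weights of $V$ are $0$ and the elements of $\Phis=W\vp$. Write
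\[
V=V_0\oplus V_{\neq0},\qquad V_{\neq0}=\bigoplus_{\mu\in\Phis}\K v_\mu,
\]
where $v_\mu$ generates the $R$-module $V_\mu\cap V_R$. Let $p\colon V\to V$ be the projection onto $V_{\neq0}$ along $V_0$, and define $v_\mu^*\in V^*$ by $p(v)=\sum_\mu v_\mu^*(v)v_\mu$.

Our auxiliary module is $M:=V(\gamma)$, with $\gamma$ as follows.
\[
\begin{array}{c|cc|ccc}
\g&\vp&\dim V&\gamma&\dim M&(\gamma,\gamma)\\ \hline
G_2&\vp_1&7&\vp_2&14&6\\
F_4&\vp_4&26&\vp_1&52&4\\
E_8&\vp_8&248&\vp_1&3875&4
\end{array}
\]
In the first two rows $\ol M=\g$. In the last row $\ol V=\g$, and $\ol M$ occurs in the well-known decomposition $S^2\g\cong\CC\oplus\ol M\oplus\ol{V(2\vp)}$; see \cite[Table~5]{OV}. For $\nu\in W\gamma$, fix a generator $m_\nu$ of the $R$-module $M_\nu\cap M_R$.

\subsection{The auxiliary module inside the tensor square}

\begin{proposition}\label{prop:inj}
There is a $\Uq$-morphism $\iota\colon M\to V\ot V$ such that $(p\ot p)\circ\iota$ is injective.
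\end{proposition}

\begin{proof}
The map $p$ preserves $V_R$ and reduces to the analogous projection of $\ol V$, which we also call $p$. It suffices to find a $\g$-morphism $\ol\iota\colon\ol M\to\ol V\ot\ol V$ with $(p\ot p)\circ\ol\iota$ injective. Indeed, it lifts by Lemma~\ref{lem:lift}, and a map of lattices with injective reduction is injective. Since $(p\ot p)\circ\ol\iota$ preserves weights, we need only test it on weight vectors.

\smallskip
\emph{Types $G_2$ and $F_4$.} Let $\ol\iota$ be the action map $\g\to\End\ol V\cong\ol V\ot\ol V$. Then $(p\ot p)\ol\iota(x)$ is the operator $pxp$. This is non-zero for $0\ne x\in\h$, because $\Phis$ spans $\h^*$. For $x=e_\alpha$, choose a short root $\mu\neq-\alpha$ with $(\mu,\alpha)<0$. It exists for long $\alpha$ because $\Phis$ spans $\h^*$, and for short $\alpha$ because $\alpha$ lies in a subsystem of type $A_2$ made of short roots. By $\mathfrak{sl}_2$-theory $e_\alpha\ol v_\mu\neq0$. This vector has weight $\mu+\alpha\neq0$, so $pe_\alpha p\neq0$.

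\smallskip
\emph{Type $E_8$.} Let $\ol\iota$ be the inclusion $\ol M\subseteq\g\ot\g$. We must show that
\[
N:=\ol M\cap(\h\ot\g+\g\ot\h)
\]
is zero. A vector of $N$ of weight $\mu\neq0$ has the form $u=h\ot e_\mu+e_\mu\ot h'$, with $\mu\in\Phi$ and $h,h'\in\h$. Let $\alpha$ be a root with $(\alpha,\mu)=1$. Then $\alpha+\mu$ has square length $6>(\gamma,\gamma)$, so it is neither a weight of $\ol M$ nor a root. Hence
\[
0=e_\alpha u=-\alpha(h)\,e_\alpha\ot e_\mu-\alpha(h')\,e_\mu\ot e_\alpha ,
\]
which gives $\alpha(h)=\alpha(h')=0$. These roots $\alpha$ span $\h^*$: up to $W$ we have $\mu=\varepsilon_1+\varepsilon_2$ in the usual coordinates, and they include all $\varepsilon_i\pm\varepsilon_j$ with $1\le i\le2<j\le8$. Thus $u=0$.

If $u\in N$ has weight $0$, then $u\in\h\ot\h$. For each root $\mu$ the vector $e_\mu u$ therefore lies in $N$, and it vanishes by the previous paragraph. So $u$ is an invariant of the non-trivial simple module $\ol M$, and $u=0$.
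\end{proof}

\section{Zero weight vectors from extremal vectors}\label{zero}

\begin{proposition}\label{prop:span}
For every simple $\Uq$-module $L$, the space $L_0$ is spanned by the vectors
\begin{equation}\label{eq:span}
\phi(m_{\nu_1}\ot m_{-\nu_1}\ot\cdots\ot m_{\nu_n}\ot m_{-\nu_n}),
\end{equation}
where $n\ge0$, $\nu_1,\dots,\nu_n\in W\gamma$ and $\phi\in\Hom_{\Uq}(M^{\ot2n},L)$.
\end{proposition}

\begin{proof}
These vectors lie in $L_0$, and $\dim_\K L_0=\dim_\CC\ol L_0$. By Lemma~\ref{lem:lift}, it suffices to show that their classical analogues span $\ol L_0$.

Let $z\in\ol L_0$, and fix a regular element $h\in\h$. The stabilizer of $h$ in $G$ is $T$, and its adjoint orbit $Gh\cong G/T$ is closed in $\g$, as is the orbit of any semisimple element \cite[Theorem~9.2]{Borel}. Since $T$ fixes $z$, the rule $gh\mapsto gz$ defines an equivariant regular map $Gh\to\ol L$. The restriction map $\CC[\g]\ot\ol L\to\CC[Gh]\ot\ol L$ is onto, and by complete reducibility it is onto on $G$-invariants. So our map extends to an equivariant polynomial map $\g\to\ol L$. Polarizing its homogeneous components, we obtain finitely many $\g$-morphisms $\psi_n\colon\g^{\ot n}\to\ol L$ with
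\[
z=\sum_n\psi_n(h^{\ot n}).
\]

Now let $b$ be a non-degenerate invariant bilinear form on $\ol M$, and let $\kappa$ be the Killing form. Define a $\g$-morphism $\beta\colon\ol M\ot\ol M\to\g$ by
\[
\kappa\big(\beta(m\ot m'),x\big)=b(xm,m')\qquad(x\in\g).
\]
The element $\beta(\ol m_\nu\ot\ol m_{-\nu})$ lies in $\h$. Under $\kappa$ it corresponds to $b(\ol m_\nu,\ol m_{-\nu})\,\nu$, a non-zero multiple of $\nu$. As $W\gamma$ spans $\h^*$, we have $h=\beta(y)$ for some linear combination $y$ of the tensors $\ol m_\nu\ot\ol m_{-\nu}$. Then $z=\sum_n(\psi_n\circ\beta^{\ot n})(y^{\ot n})$, and expanding $y^{\ot n}$ finishes the proof.
\end{proof}

\section{Generation by generalized quantum minors}\label{minors}

Let $\TT\subseteq\Oq$ be the subalgebra generated by the minors $c^V(v_\mu^*,v_{\mu'})$, where $\mu,\mu'\in\Phis$. For a module $L$, consider the subspace
\[
B(L):=\{\,u\in L\mid c^L(\xi,u)\in\TT\text{ for all }\xi\in L^*\,\}.
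\]
We have $B(\K)=\K$ for the trivial module. By \eqref{eq:mult} and \eqref{eq:nat},
\begin{equation}\label{eq:closed}
B(L)\ot B(L')\subseteq B(L\ot L'),\qquad \phi(B(L))\subseteq B(L')
\end{equation}
for all modules $L,L'$ and morphisms $\phi\colon L\to L'$. Fix $\iota$ as in Proposition~\ref{prop:inj}.

\begin{lemma}\label{lem:key}
Let $Y\subseteq V$ be a subspace such that $c^V(v_\mu^*,y)\in\TT$ for all $\mu\in\Phis$ and $y\in Y$. If $m\in M$ and $\iota(m)\in Y\ot Y$, then $m\in B(M)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:inj}, the functionals $\xi=(v_\mu^*\ot v_{\mu'}^*)\circ\iota$, with $\mu,\mu'\in\Phis$, span $M^*$. Write $\iota(m)=\sum_k y_k\ot y_k'$ with $y_k,y'_k\in Y$. For such a $\xi$, \eqref{eq:mult} and \eqref{eq:nat} give
\[
c^M(\xi,m)=\sum_k c^V(v_\mu^*,y_k)\,c^V(v_{\mu'}^*,y_k')\in\TT.\qedhere
\]
\end{proof}

\subsection*{The main results}

\begin{theorem}\label{thm:main}
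In types $G_2$, $F_4$ and $E_8$ we have $\TT=\Oq$, over $\CC(q)$ and over $\mathbb Q(q)$. In particular, $\TT$ contains every matrix coefficient of $V$.
\end{theorem}

\begin{proof}
Step 1 (extremal vectors of $M$). Let $\nu\in W\gamma$. Since $(\nu,\nu)>2$, it is not a weight of $V_0\ot V$ or of $V\ot V_0$. Hence $\iota(m_\nu)\in V_{\neq0}\ot V_{\neq0}$, and Lemma~\ref{lem:key} with $Y=V_{\neq0}$ gives $m_\nu\in B(M)$.

Step 2 (zero weight vectors of $V$). By Step~1 and \eqref{eq:closed}, the vectors \eqref{eq:span} for $L=V$ lie in $B(V)$. So $V_0\subseteq B(V)$ by Proposition~\ref{prop:span}.

Step 3 (all of $M$). By Step~2, Lemma~\ref{lem:key} now applies with $Y=V$. Hence $B(M)=M$.

Step 4 (all simple modules). Let $L$ be simple. As $L_0\neq0$, Proposition~\ref{prop:span} provides a non-zero, hence surjective, morphism $M^{\ot2n}\to L$. Step~3 and \eqref{eq:closed} give $B(L)=L$. Thus $\TT=\Oq$, and this equality descends to $\mathbb Q(q)$ by \S\ref{ss:oq}.
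\end{proof}

\begin{corollary}\label{cor:allG}
For $G$ of any type, the generalized quantum minors generate $\Oq$ over $\mathbb Q(q)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} covers the types with $P=Q$. For the others we recall the usual argument. Each non-zero class in $P/Q$ contains a minuscule weight, so the direct sum of the minuscule representations of $G$ is faithful and self-dual. Every simple $G$-module therefore occurs in a tensor product of minuscule ones, and by comparing characters the same holds for $\Uq$. By \eqref{eq:mult} and \eqref{eq:nat}, the matrix coefficients of minuscule modules generate $\Oq$. In weight bases all of these are minors.
\end{proof}

\begin{remark}
Corollary~\ref{cor:allG} is the statement from which \cite[Corollary~5.6]{Dey}, following \cite{OQY}, deduces the quantum cluster structure on $\Oq$ over $\mathbb Q(q^{1/2})$ in type $F_4$. That deduction is unchanged.
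\end{remark}

\begin{remark}
The classical forms of Propositions~\ref{prop:inj} and~\ref{prop:span} were established in the course of their proofs. With them, the argument of this section applies word for word to $\g$-modules and shows that generalized minors generate $\mathcal O(G)$, as proved in \cite{Oya,DD}. The obstruction at $q=1$ described in \cite[Remark~5.7]{Dey} thus does not arise. On the other hand, we do not control denominators, and so we do not recover the integral refinements of \cite{OQY}.
\end{remark}

\end{document}
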